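\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{introA}{Theorem~\ref{th:exist}}
\newtheorem*{introB}{Theorem~\ref{th:alg}}
\newtheorem*{introC}{Theorem~\ref{th:morph} and Proposition~\ref{prop:qiso}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\CTb}{\overline{\mathcal{CT}}}
\newcommand{\ombas}{\ensuremath{\Omega BAs}}
\newcommand{\dM}{\partial_{Morse}}
\newcommand{\xx}{\mathbf{x}}

\begin{document}

\title{A cellular proof of the $\Omega BAs$-relations in Morse theory}
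\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following work of Abouzaid and Mescher, Mazuir showed that counts of perturbed gradient trees make the Morse cochains of a closed manifold into an \ombas-algebra, and that counts of two-colored trees define \ombas-morphisms between such algebras. We give a short proof, over the integers and for all admissible perturbation data, which uses neither gluing nor the one-dimensional moduli spaces. Cutting the long edges of all trees down to one finite length makes the manifold itself a coalgebra over the operad of metric trees. The structure maps respect a Morse filtration, and the relations, with their signs, follow by taking cellular chains. Admissible data come from an explicit formula and the finite-dimensional Sard theorem. The manifold need not be orientable, the metric need not be Euclidean near the critical points, and the relations hold without twisting in every dimension.
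\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

\noindent\textit{\textbf{Outline of the paper and main results}} --- Fukaya~\cite{Fuk} proposed to define higher products in Morse theory by counting trees of gradient lines. For a single function the gradient has to be perturbed near the vertices, and this was carried out by Abouzaid~\cite{Abo} and Mescher~\cite{Mes}. Mazuir~\cite{Maz} counted the trees of each combinatorial type separately, which refines their $A_\infty$-algebra to an \ombas-algebra, and he built morphisms out of two-colored trees. We give a new proof of his main results, in the following form. Here $f$ and $g$ are Morse functions on a closed manifold $M$, each with a Morse--Smale metric, and coefficients are in $\Z$.

\begin{introA}
Admissible perturbation data $\X$ exist for $f$. For any admissible $\X^f$ and $\X^g$, there are perturbation data $\Y$ on two-colored trees which are admissible with respect to them.
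\end{introA}

\begin{introB}
For any admissible $\X$, the rigid perturbed gradient trees of each type $t$ are finite in number, and their signed counts $m_t$ make $(C^*(f),\dM)$ an \ombas-algebra.
\end{introB}

\begin{introC}
For any admissible $\Y$, the rigid two-colored gradient trees of each type are finite in number, and their signed counts form an \ombas-morphism $C^*(f)\to C^*(g)$. It is a quasi-isomorphism.
\end{introC}

The existing proof compactifies the one-dimensional moduli spaces, identifies their boundary by gluing, and compares orientations on each kind of boundary component. In~\cite{Maz} the compactification is drawn from~\cite[Chapter 6]{Mes}, and the perturbation data from the Sard--Smale theorem. The recent extension to enriched Morse complexes by Clivio and Riegel~\cite{CR} also rests on compactified spaces of gradient trees. Abbaspour and Laudenbach~\cite{AL} have a finite-dimensional construction of an $A_\infty$-structure, which relies instead on the conic singularities of the closures of stable manifolds.

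Our first part contains the algebra. It recalls the spaces of metric trees, and shows that a filtered coaction of these spaces induces operations satisfying the \ombas-equations (Proposition~\ref{prop:functor}). The second part produces such a coaction on $M$. Integrating the perturbed gradient up a tree with $n$ incoming edges gives a map $M\to M^n$. If every long or infinite edge is run for one fixed finite time, this map is defined for broken trees as well, and \emph{grafting of trees becomes composition of maps, exactly}. When that time is large, one inequality on degrees (Lemma~\ref{lem:key}) shows both that the maps are filtered and that the induced operations are the counts of gradient trees. The relations then express the functoriality of singular homology. The third part deduces the quasi-isomorphism and the $A_\infty$ statements.

Several ingredients are classical. The description of the Morse complex as a cellular complex goes back to Thom, Smale and Milnor~\cite{Mil}, and the filtration by flow-invariant open sets is the one used by Abbondandolo and Majer~\cite{AM}. Chain maps attached to generic smooth maps, and the cup product obtained from the diagonal, are studied by Aizenbud and Zapolsky~\cite{AZ}. Inserting a long flow is a familiar way of composing such maps, see for instance~\cite{RV}. Obtaining transversality from a finite-dimensional family of diffeomorphisms is Thom's method, used for Morse products in~\cite{AL}. What we have not found in the literature is the strict coaction by truncated trees, its use in place of gluing, and the formula for perturbation data in section~\ref{s:transv}.

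\medskip
\noindent\textit{\textbf{Relation to the original statements}} --- We refer throughout to the arXiv version of~\cite{Maz} that is divided into the parts \emph{Algebra}, \emph{Geometry} and \emph{Further developments}. We take from it only the definitions. Our counts agree with Mazuir's, signs included (section~\ref{s:signs}). For $M$ of odd dimension we therefore recover his theorems as they stand. In even dimension he proves relations in which one differential is twisted by a sign, and leaves the untwisted statement open. We prove the untwisted statement, and show in subsection~\ref{ss:twist} that the twist has to be removed. The compactification of the one-dimensional moduli spaces, an intermediate step in~\cite{Maz}, is neither used nor reproved here.

\part{Algebra}

\section{Moduli spaces of metric trees}\label{s:trees}

\subsection{Trees}

Our trees are planar and rooted. They have $n\geq1$ incoming edges at the top and one outgoing edge at the bottom. These external edges are half-lines, $n$ is the \emph{arity}, and $E(t)$ is the set of internal edges of $t$.

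\begin{definition}
A tree is \emph{stable} if every vertex has at least two incoming edges. A \emph{two-colored} tree has its edges colored $f$ or $g$, with the incoming edges colored $f$ and the outgoing edge colored $g$. Each of its vertices is of one of two kinds:
\begin{enumerate}[label=(\roman*)]
\item it has at least two incoming edges, and all its edges have the same color;
\item its outgoing edge has color $g$, and its incoming edges, one or more, have color $f$.
\end{enumerate}
The vertices of the second kind form the \emph{gauge}. A \emph{metric} assigns a length $l_e>0$ to each internal edge, in such a way that all vertices of the gauge are equally far from the root.
\end{definition}

We treat the two kinds of trees together, a stable tree having a single color. For a tree $t$ of either kind, the metrics form a convex cone $\T(t)\subset\,]0,+\infty[^{E(t)}$, on which we fix an orientation. Let $\Tb(t)$ be its closure in $[0,+\infty]^{E(t)}$. A point of $\Tb(t)$ defines a \emph{broken tree}: contract the edges of length $0$, and cut each edge of length $+\infty$ into two half-lines. The resulting \emph{pieces} are unbroken metric trees, stable or two-colored.

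\subsection{The operad $\Omega BAs$ and its morphisms}

Identifying the points which define the same broken tree gives compact spaces $\Tb_n$ and $\CTb_n$, for stable and for two-colored trees of arity $n$ respectively~\cite{BV,MW}. They carry finite CW structures with one open cell for each type of broken tree, namely the product of the cones of its pieces. We write $\dim T$ for the dimension of the open cell containing $T$. It is the sum of the dimensions of the pieces of $T$.

Let $\Tb_1$ be a point, acting as a unit. Grafting along infinite edges gives cellular maps which make $\{\Tb_n\}$ an operad and $\{\CTb_n\}$ a bimodule over it. By definition~\cite[Part 1, section 3]{Maz},
\[ \ombas(n)=C^{cell}_{-*}(\Tb_n)\ ,\qquad \ombas\text{-}\mathrm{Morph}(n)=C^{cell}_{-*}(\CTb_n)\ . \]
Products of cells carry the product orientation, and boundaries are oriented with the outward normal first.

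Forgetting the differential, both objects are free on the unbroken cells. Hence an \emph{\ombas-algebra} structure on a cochain complex consists of operations $m_t$ of degree $-\dim\T(t)$, one for each stable tree $t$, such that
\begin{equation}\label{eq:ombas}
[\partial,m_t]=m_{\partial t}\ .
\end{equation}
Here $\partial t$ is the cellular boundary of $\T(t)$, and the operation of a broken cell is the composite of the operations of its pieces. An \emph{\ombas-morphism} consists of operations $\mu_t$, one for each two-colored tree, subject to the same equation. Pieces of color $f$ then act through the source algebra, and pieces of color $g$ through the target. We shall never need the explicit form of $\partial t$.

\section{Filtered spaces and operations}\label{s:filtered}

\subsection{Cellular chains}

A \emph{filtered space} $V$ is a space with subspaces $\emptyset=V_{-1}\subset V_0\subset V_1\subset\cdots$, equal to $V$ from some index on. A continuous map is \emph{filtered} if it sends each subspace into the one with the same index. CW complexes are filtered by their skeleta, and products by $(V\times V')_k=\bigcup_{i}V_i\times V'_{k-i}$.

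The groups $C_k(V):=H_k(V_k,V_{k-1})$, with the connecting homomorphisms, form a chain complex which is functorial for filtered maps. We use two standard facts~\cite[V.1 and VII.2]{Dold}.
\begin{enumerate}[label=(\alph*)]
\item The homology cross product is a natural chain map $C(V)\otimes C(V')\to C(V\times V')$. It is associative and graded commutative.
\item If $H_j(V_k,V_{k-1})=0$ for all $j\neq k$, the homology of $C(V)$ is naturally isomorphic to $H_*(V)$.
\end{enumerate}
Call $V$ \emph{good} if $C(V)$ is free of finite rank and the cross product $C(V)^{\otimes n}\to C(V^n)$ is an isomorphism for every $n$.

\subsection{From coactions to operations}

Tensor products and dualities follow the Koszul rule. The transpose of a graded map $\alpha$ is $\alpha^\vee(\xi)=(-1)^{|\alpha||\xi|}\xi\circ\alpha$, so that
\[ (\alpha\beta)^\vee=(-1)^{|\alpha||\beta|}\beta^\vee\alpha^\vee\ ,\qquad(\alpha\otimes\beta)^\vee=\alpha^\vee\otimes\beta^\vee\ . \]
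We give the dual $C^*(V)$ of $C(V)$ the differential $\partial^\vee$.

Let $V$ and $V'$ be good, let $P$ be a finite CW complex, and let
\[ \sigma:P\times V\longrightarrow (V')^n\ ,\qquad (T,q)\longmapsto\sigma_T(q) \]
be filtered. For $c\in C_j(P)$ define $\delta_c:C(V)\to C(V')^{\otimes n}$ by $\delta_c(y)=\sigma_*(c\times y)$, and set
\[ m_c:=(-1)^j\delta_c^\vee\ :\ C^*(V')^{\otimes n}\longrightarrow C^*(V)\ . \]
Choose bases, and denote dual basis vectors by the same letters. If $N(y;\xx)$ is the coefficient of $x_1\otimes\dots\otimes x_n$ in $\delta_c(y)$, then
\begin{equation}\label{eq:dual}
m_c(x_1,\dots,x_n)=\sum_y(-1)^{j|y|+\sum_{i<i'}|x_i||x_{i'}|}\,N(y;\xx)\,y\ .
\end{equation}

\begin{proposition}\label{prop:functor}
\begin{enumerate}[label=(\roman*)]
\item We have $[\partial^\vee,m_c]=m_{\partial c}$.
\item Let $G:P^0\times\dots\times P^s\to P$ be cellular. Suppose that $P^0,\dots,P^s$ also parametrize filtered maps as above, and that
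\[ \sigma_{G(T^0,\dots,T^s)}=(\sigma_{T^1}\times\dots\times\sigma_{T^s})\circ\sigma_{T^0}\ . \]
Then $m_{G_*(c_0\times\dots\times c_s)}=m_{c_0}\circ(m_{c_1}\otimes\dots\otimes m_{c_s})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\sigma_*$ and the cross product are chain maps, $\partial\delta_c-(-1)^j\delta_c\partial=\delta_{\partial c}$. The transpose of this identity is $(-1)^j\delta_c^\vee\partial^\vee-\partial^\vee\delta_c^\vee=\delta_{\partial c}^\vee$. Multiplying by $(-1)^{j-1}$ gives (i).

For (ii), let $j_i$ be the dimension of $c_i$. Apply the functor $C$ to the assumed identity. By (a), the only signs are those of the permutation of factors, so
\[ \delta_{G_*(c_0\times\dots\times c_s)}=(-1)^{j_0(j_1+\dots+j_s)}(\delta_{c_1}\otimes\dots\otimes\delta_{c_s})\circ\delta_{c_0}\ . \]
Transposition cancels this sign, and the factors $(-1)^{j_i}$ multiply to the required one.
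\end{proof}

\part{Geometry}

\section{$\Omega BAs$-algebras and morphisms from gradient trees}\label{s:statements}

\subsection{Conventions}\label{ss:conv}

Let $M$ be a closed manifold of dimension $d$. For a critical point $x$ of $f$, let $W^S(x)$ and $W^U(x)$ be its stable and unstable manifolds for $-\nabla f$. They are embedded submanifolds diffeomorphic to Euclidean spaces. The \emph{degree} of $x$ is
\[ |x|=\dim W^S(x)=\operatorname{codim}W^U(x)\ . \]
We orient each $W^S(x)$. This coorients $W^U(x)$.

The product $M^n$, with the function $f(p_1)+\dots+f(p_n)$ and the product metric, is again Morse--Smale. For $\xx=(x_1,\dots,x_n)$ we have $W^U(\xx)=\prod W^U(x_i)$ and $|\xx|=\sum|x_i|$, and we use the product coorientation.

For $|y|=|x|+1$, let $n(y,x)$ count the gradient lines from $x$ to $y$. A line counts positively when $\nabla f$, followed by a positive normal frame of $W^U(x)$, orients $W^S(y)$. The complex $C^*(f)$ is freely generated by the critical points, with differential
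\[ \dM(x)=(-1)^{|x|}\sum_y n(y,x)\,y\ . \]
The same notation is used for $g$.

\subsection{Perturbed Morse gradient trees}

A \emph{perturbation} of an unbroken metric tree $T$ assigns to each edge $e$ a smooth family of vector fields $\X_e(s)$ on $M$, indexed by the points $s$ of $e$. It must vanish when $s$ is at distance at least $1$ from the vertices. A \emph{perturbed gradient tree} is a continuous map $\gamma:T\to M$ which solves $\dot\gamma=-\nabla f+\X_e(s)$ downwards along each edge of color $f$, and likewise for $g$.

Such a map is determined by its value $q$ at the point of the outgoing edge at distance $1$ from the root. Integrate upwards from there, and let
\[ \kappa_T(q)\in M^n \]
list the values at distance $1$ up the incoming edges. The moduli space of gradient trees of type $t$ from $\xx$ to $y$ is then
\[ \T_t(y;\xx)=\{(T,q)\in\T(t)\times W^S(y)\ :\ \kappa_T(q)\in W^U(\xx)\}\ . \]
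If $t$ is two-colored, the $x_i$ are critical points of $f$ and $y$ is a critical point of $g$.

\emph{Perturbation data} $\X$ consist of a perturbation of every stable metric tree. Given $\X^f$ and $\X^g$, perturbation data $\Y$ consist of a perturbation of every two-colored metric tree. A broken tree carries the perturbations of its pieces, taken from $\X^f$, $\X^g$ or $\Y$ according to their colors.

\begin{definition}\label{def:adm}
Perturbation data are \emph{admissible} if they have the following three properties for every type $t$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Smoothness.} On each edge $e$, the perturbation extends to a smooth function of $(T,s,p)\,$, where $p\in M$ and $T$ ranges over the points of $\Tb(t)$ with finite lengths. If $l_e>0$, its value is the perturbation of the contracted tree.
\item \emph{Gluing-compatibility.} The vector field on $e$ at distance $r\leq\min(1,l_e)$ from a given endpoint extends to a continuous function of $(T,r)$, $T\in\Tb(t)$, with values in $C^\infty(M,TM)$. If $l_e>0$, its value is the perturbation of the broken tree.
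\item \emph{Transversality.} For all $y$ and $\xx$, the map $\kappa:\T(t)\times W^S(y)\to M^n$ is transverse to $W^U(\xx)$.
\end{enumerate}
For $\Y$, the data $\X^f$ and $\X^g$ are also required to be admissible.
\end{definition}

These are the conditions of~\cite[Part 2, sections 1 and 2]{Maz}; for (iii) see subsection~\ref{ss:compare}. Condition (ii) is written there as a limit, without a topology, and we read that limit jointly in all the lengths. The proofs of Theorems~\ref{th:alg} and~\ref{th:morph} only use continuity with values in $C^0(M,TM)$.

\begin{theorem}\label{th:exist}
Admissible data $\X$ exist. For any admissible $\X^f$ and $\X^g$, admissible data $\Y$ exist.
\end{theorem}

The proof is given in section~\ref{s:transv}.

\subsection{The operations}

Let $j=\dim\T(t)$ and $|\xx|=|y|+j$. By transversality $\T_t(y;\xx)$ is discrete. At each of its points, $d\kappa$ maps the tangent space of $\T(t)\times W^S(y)$ isomorphically onto the normal space of $W^U(\xx)$. Let $\varepsilon(T,q)$ be the sign of this isomorphism, and set
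\begin{equation}\label{eq:count}
\#\T_t(y;\xx):=(-1)^{j|y|+\sum_{i<i'}|x_i||x_{i'}|}\sum_{(T,q)\in\T_t(y;\xx)}\varepsilon(T,q)\ .
\end{equation}

\begin{theorem}\label{th:alg}
Let $\X$ be admissible. The $0$-dimensional spaces $\T_t(y;\xx)$ with $t$ stable are finite, and the operations
\[ m_t(x_1,\dots,x_n)=\sum_{|y|=|\xx|-\dim\T(t)}\#\T_t(y;\xx)\cdot y \]
make $(C^*(f),\dM)$ an \ombas-algebra.
\end{theorem}

\begin{theorem}\label{th:morph}
Let $\Y$ be admissible with respect to $\X^f$ and $\X^g$. The $0$-dimensional spaces $\T_t(y;\xx)$ with $t$ two-colored are finite. The operations $\mu_t:C^*(f)^{\otimes n}\to C^*(g)$ given by the same formula form an \ombas-morphism between the algebras defined by $\X^f$ and $\X^g$.
\end{theorem}

The next two sections prove both theorems at once.

\section{The Morse filtration}\label{s:morse}

\subsection{Long gradient lines}

Let $\psi^s$ be the flow of $+\nabla f$. For $p\in W^U(x)\cap W^S(y)$, the point $\psi^s(p)$ tends to $x$ as $s\to+\infty$ and to $y$ as $s\to-\infty$. Set
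\[ a(p)=|x|\ ,\qquad b(p)=|y|\ . \]
The Morse--Smale condition gives $a(p)\leq b(p)$, with strict inequality unless $p$ is critical. Everything in this section applies to $g$ as well, and to $M^n$, where $a$ and $b$ are the sums of their values on the coordinates. The following lemma is a weak form of convergence to broken trajectories.

\begin{lemma}\label{lem:long}
Suppose that $p_\nu\to p$, $s_\nu\to+\infty$ and $\psi^{s_\nu}(p_\nu)\to q$, and let $p\in W^U(z)$. Then either $q\in W^S(z)$ or $b(q)<|z|$. In both cases $b(q)\leq a(p)$.
\end{lemma}

\begin{proof}
We use induction on $|z|$. Let $B$ be a compact neighborhood of $z$ containing no other critical point. Choose $t_\nu\leq s_\nu/2$ tending to infinity so slowly that $\psi^{t_\nu}(p_\nu)\to z$. Let $t'_\nu\leq s_\nu$ be maximal such that the orbit of $p_\nu$ stays in $B$ during $[t_\nu,t'_\nu]$. As $z$ is a fixed point, $t'_\nu-t_\nu\to+\infty$. After extraction, $\psi^{t'_\nu}(p_\nu)$ converges to a point $p'$ whose backward orbit lies in $B$. Thus $p'\in W^S(z)$.

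If $s_\nu-t'_\nu$ has a bounded subsequence, $q$ lies on the orbit of $p'$, so $q\in W^S(z)$. Otherwise $p'\in\partial B$ is not critical, so $a(p')<b(p')=|z|$. The induction hypothesis then gives $b(q)\leq a(p')<|z|$.
\end{proof}

\begin{corollary}\label{cor:closure}
A point $p$ in the closure of $W^U(x)$ lies in $W^U(x)$ or has $a(p)>|x|$. A point $q$ in the closure of $W^S(y)$ lies in $W^S(y)$ or has $b(q)<|y|$.
\end{corollary}

\begin{proof}
If $p_\nu\in W^U(x)$ tends to $p$, apply the lemma with $s_\nu$ so large that $\psi^{s_\nu}(p_\nu)\to x$. If $q_\nu\in W^S(y)$ tends to $q$, apply it to $p_\nu=\psi^{-s_\nu}(q_\nu)$, with $s_\nu$ so large that $p_\nu\to y$.
\end{proof}

\subsection{The Morse complex as a cellular complex}\label{ss:cell}

By the corollary, the flow-invariant sets
\[ M_k:=\{a\leq k\}\ ,\qquad S_k:=\{b\leq k\}\subset M_k \]
are respectively open and compact. Moreover $M_k\setminus M_{k-1}$ is the disjoint union of the $W^U(x)$ with $|x|=k$, and these are closed, contractible, cooriented submanifolds of $M_k$ of codimension $k$.

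By excision to tubular neighborhoods, $H_*(M_k,M_{k-1})$ is therefore concentrated in degree $k$, and is free on the critical points of degree $k$. The coefficient of $x$ in a class is its intersection number with $W^U(x)$. The generator $y$ is represented by the disk
\[ D_y=W^S(y)\cap\{f\leq f(y)+\epsilon\} \]
for small $\epsilon>0$, or by any image of this disk under the flow.

The sphere $\partial D_y\subset M_{k-1}$ meets each nonconstant gradient line of $W^S(y)$ once, and $\nabla f$ points outwards along it. Hence $\partial y=\sum_x n(y,x)\,x$. In other words, the dual of the complex $C(M)$ of this filtration is $(C^*(f),\dM)$. The product filtration of $M^n$ is the filtration by $a$, and $D_{x_1}\times\dots\times D_{x_n}$ represents the generator $\xx$. So this filtered space is good.

We need a slightly smaller filtration with the same complex.

\begin{lemma}\label{lem:trap}
There is a filtration $V$ of $M$ by open sets such that
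\begin{equation}\label{eq:trap}
S_k\subset V_k\ ,\qquad\overline{V_k}\subset M_k\ ,\qquad\psi^s(V_k)\subset V_k\ \text{ for } s\geq0\ .
\end{equation}
For any such filtration, a compact subset of $M_k$ is carried into $V_k$ by $\psi^s$ for all large $s$, and the maps $H_*(V_k,V_{k-1})\to H_*(M_k,M_{k-1})$ are isomorphisms.
\end{lemma}

\begin{proof}
Choose increasing open sets $O_k\supset S_k$ with $\overline{O_k}\subset M_k$, and put $V_k=\bigcup_{s\geq0}\psi^s(O_k)$. Consider a limit of points $\psi^{s_\nu}(p_\nu)$, with $p_\nu$ in a compact subset of $M_k$. It lies in $M_k$ if $s_\nu$ is bounded, and in $S_k$ if $s_\nu\to+\infty$, by Lemma~\ref{lem:long}. This proves $\overline{V_k}\subset M_k$. Since $V_k$ is a neighborhood of $S_k$, it also proves the claim on compact subsets.

The flow is thus a homotopy of the pair $(M_k,V_k)$ which pushes any given chain into $V_k$. So $H_*(M_k,V_k)=0$, and the five lemma concludes.
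\end{proof}

The product filtration $V^n$ satisfies~\eqref{eq:trap} on $M^n$. Hence $C(V^n)=C(M^n)$, so $V$ is good, and $C^*(V)=C^*(f)$. We fix such filtrations $V^f$ and $V^g$. We also move each $D_y$ along the flow until $\partial D_y\subset V_{|y|-1}$. As $D_y\subset S_{|y|}\subset V_{|y|}$, it then represents $y$ in $C(V)$.

\section{Truncated trees}\label{s:trunc}

Fix admissible data. Let $P$ be one of the spaces $\Tb_n$ ($n\geq2$), of either color, or $\CTb_n$. Let $V$ and $V'$ be the filtrations attached to the colors of the outgoing and of the incoming edges. The symbols $\psi$, $a$ and $b$ always refer to the color of the edge at hand.

\subsection{The coaction}

Let $R\geq0$ and let $T\in P$, possibly broken. An internal edge of length $l_e\in[2,+\infty]$ consists of two end segments of length $1$ and an unperturbed middle part. Define $\kappa^R_T:M\to M^n$ in the same way as $\kappa_T$, except that each middle part is run for the time
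\[ \min(l_e-2,\,2R)\ . \]
We keep the perturbations of $T$ itself. The shortened edges need not satisfy the condition on the gauge, which plays no role here. Finally set
\[ \sigma^R_T:=\psi^R\circ\kappa^R_T\circ\psi^R\ :\ M\longrightarrow M^n\ . \]

On each $\Tb(t)\times M$ these maps are composed of flows of continuously varying vector fields, over bounded and continuously varying times. An edge of length $0$ contributes the identity. Hence $\kappa^R$ and $\sigma^R$ are continuous on $P\times M$.

An infinite internal edge contributes $\psi^{2R}=\psi^R\circ\psi^R$ between its two end segments. So if $T$ is obtained by grafting $T^1,\dots,T^s$ on the incoming edges of $T^0$, then
\begin{equation}\label{eq:graft}
\sigma^R_T=(\sigma^R_{T^1}\times\dots\times\sigma^R_{T^s})\circ\sigma^R_{T^0}\ ,
\end{equation}
where the unit of $\Tb_1$ acts by the identity. This identity takes the place of the gluing theorem.

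\subsection{The degree inequality}

\begin{lemma}\label{lem:key}
Suppose that $R_\nu\to+\infty$, that $T_\nu\to T$ in $P$, that $q_\nu\to q$, and that $\kappa^{R_\nu}_{T_\nu}(q_\nu)\to p$. Then
\[ a(p)\leq\dim T+b(q)\ . \]
\end{lemma}

\begin{proof}
For an unbroken tree $T'$ and any point $q'$, transversality gives
\begin{equation}\label{eq:unbroken}
a(\kappa_{T'}(q'))\leq\dim T'+b(q')\ ,
\end{equation}
because $d\kappa$ maps a space of dimension $\dim T'+b(q')$ onto a normal space of dimension $a(\kappa_{T'}(q'))$.

After extraction, all $T_\nu$ lie in one $\Tb(t)$ and their lengths converge. Call an internal edge \emph{long} if its limit length is infinite. For large $\nu$ the other edges are not truncated. Consider the solution which computes $\kappa^{R_\nu}_{T_\nu}(q_\nu)$. Extracting again, its values at the bottom and at the top of the middle part of each long edge $e$ converge, to points $p_e$ and $q_e$ respectively. This middle part is run for a time tending to infinity, so Lemma~\ref{lem:long} gives
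\begin{equation}\label{eq:longedge}
b(q_e)\leq a(p_e)\ .
\end{equation}

Let $T'$ be a piece of $T$. By gluing-compatibility, $\kappa_{T'}$ sends the limit value on its outgoing edge to the limit values on its incoming edges. The former is $q$ or some $q_e$, and each of the latter is a coordinate of $p$ or some $p_e$. Adding~\eqref{eq:unbroken} over all pieces gives
\[ a(p)+\sum_{e\text{ long}}a(p_e)\leq\dim T+b(q)+\sum_{e\text{ long}}b(q_e)\ . \]
Together with~\eqref{eq:longedge}, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:filtered}
For all large $R$, the map $\sigma^R:P\times V\to(V')^n$ is filtered.
\end{proposition}

\begin{proof}
Otherwise there are $j$ and $k$, and sequences $R_\nu\to+\infty$, $T_\nu\in P_j$ and $q_\nu\in V_k$, such that $p_\nu:=\sigma^{R_\nu}_{T_\nu}(q_\nu)$ lies outside the open set $((V')^n)_{j+k}$. Put
\[ q'_\nu=\psi^{R_\nu}(q_\nu)\ ,\qquad p'_\nu=\kappa^{R_\nu}_{T_\nu}(q'_\nu)\ ,\qquad\text{so that}\quad p_\nu=\psi^{R_\nu}(p'_\nu)\ . \]
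Extract limits $T,q,q',p',p$. We have $\dim T\leq j$ and $q\in\overline{V_k}\subset M_k$. By Lemma~\ref{lem:long}, Lemma~\ref{lem:key} and Lemma~\ref{lem:long} again,
\[ b(p)\leq a(p')\leq j+b(q')\leq j+a(q)\leq j+k\ . \]
By~\eqref{eq:trap}, $p$ then lies in $((V')^n)_{j+k}$. This is impossible, as $p$ is a limit of points outside this open set.
\end{proof}

\subsection{The induced operations are the counts}

\begin{proposition}\label{prop:count}
Let $c=\T(t)$ be an unbroken cell of $P$ of dimension $j$, and let $|\xx|=|y|+j$. Then $Z:=\T_t(y;\xx)$ is finite. For all large $R$, the coefficient of $x_1\otimes\dots\otimes x_n$ in $\sigma^R_*(c\times y)$ is $\sum_{(T,q)\in Z}\varepsilon(T,q)$.
\end{proposition}

\begin{proof}
Introduce the truncated moduli space
\[ Z^R=\{(T,q)\in\Tb(t)\times W^S(y)\ :\ \kappa^R_T(q)\in W^U(\xx)\}\ . \]
Each point of $Z$ belongs to $Z^R$ for all large $R$. Conversely, let $R_\nu\to+\infty$ and $(T_\nu,q_\nu)\in Z^{R_\nu}$. Extract limits $T$, $q$ and $p=\lim\kappa^{R_\nu}_{T_\nu}(q_\nu)$. By Corollary~\ref{cor:closure} and Lemma~\ref{lem:key},
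\[ |\xx|\leq a(p)\leq\dim T+b(q)\leq j+|y|=|\xx|\ . \]
All these inequalities are therefore equalities. So $T$ lies in the open cell $\T(t)$, and by the corollary $q\in W^S(y)$ and $p\in W^U(\xx)$. For large $\nu$ the tree $T_\nu$ is then in $\T(t)$ and is not truncated. Thus $(T_\nu,q_\nu)$ lies in $Z$ and converges to the point $(T,q)$ of $Z$. Since $Z$ is discrete, the extracted sequence is eventually constant.

It follows that $Z$ contains no infinite sequence of distinct points, and that $Z^R\subset Z$ for large $R$. Hence $Z$ is finite and $Z^R=Z$ for large $R$.

Take $R$ so large that, in addition, $\kappa^R=\kappa$ near $Z$, and the interior of $\psi^R(D_y)$ contains $q$ for every $(T,q)\in Z$. By subsection~\ref{ss:cell}, the coefficient we want is the intersection number of $\sigma^R:\Tb(t)\times D_y\to M^n$ with $W^U(\xx)$. As $W^U(\xx)$ is invariant under the flow, its preimage consists of the finitely many interior points $(T,\psi^{-R}(q))$ with $(T,q)\in Z$. Near these points $\sigma^R$ is smooth and transverse. The flow preserves the orientation of $W^S(y)$ and the coorientation of $W^U(\xx)$, so the local intersection numbers are the $\varepsilon(T,q)$.
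\end{proof}

\subsection{Proof of Theorems~\ref{th:alg} and~\ref{th:morph}}

Finiteness is part of Proposition~\ref{prop:count}. Fix $n$. There are finitely many critical points and finitely many types of arity at most $n$, so one value of $R$ satisfies Propositions~\ref{prop:filtered} and~\ref{prop:count} in all these arities and for all colors. Section~\ref{s:filtered} then attaches an operation on Morse cochains to every cell of arity at most $n$.

For an unbroken cell, this operation is $m_t$ or $\mu_t$, by Proposition~\ref{prop:count} and formulae~\eqref{eq:dual} and~\eqref{eq:count}. For a broken cell, it is the composite of the operations of the pieces, by~\eqref{eq:graft} and Proposition~\ref{prop:functor}(ii). Proposition~\ref{prop:functor}(i) is therefore equation~\eqref{eq:ombas} in arity $n$. The counts do not depend on $R$, and $n$ was arbitrary. \qed

\section{Transversality}\label{s:transv}

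We prove Theorem~\ref{th:exist}. Call perturbation data \emph{coherent} if they satisfy conditions (i) and (ii) of Definition~\ref{def:adm}. We write down coherent data, and then correct them one arity at a time by a formula which preserves coherence.

\subsection{Coherent data}

For stable trees, the zero perturbation is coherent.

Now let $\X^f$ and $\X^g$ be admissible. For a two-colored metric tree $T$ of arity at least $2$, let $\underline T$ be the stable metric tree obtained by forgetting the colors and erasing the bivalent vertices. Let $\rho(s)$ be the distance from a point $s$ of $T$ to the gauge. Choose a smooth function $\beta$ equal to $0$ on $[0,1]$ and to $1$ on $[2,+\infty]$. Define
\[ \Y_T(s)=\begin{cases}\beta(\rho(s))\,\X^f_{\underline T}(s)&\text{on edges of color } f\ ,\\ \beta(\rho(s))\,\X^g_{\underline T}(s)&\text{on edges of color } g\ ,\end{cases} \]
and put $\Y=0$ in arity $1$. This vanishes at distance at least $1$ from the vertices of $T$.

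The formula depends only on the metric tree. For a fixed type and a fixed edge, $\rho$ and the lengths of $\underline T$ are linear in $s$ and the lengths of $T$. This gives smoothness.

For gluing-compatibility, note first that $\Y$ vanishes within distance $1$ of a bivalent vertex. At any other vertex $v$, the distance $\rho(v)$ is a sum of lengths, and so are the lengths of $\underline T$. These sums extend continuously to $\Tb(t)$. If $v$ lies in a piece of color $f$ or $g$, then $\rho(v)=+\infty$, and the limit near $v$ is the value of $\X^f$ or $\X^g$ on that piece. If $v$ lies in a two-colored piece, then $\rho(v)$ is computed inside that piece, and the limit is the same formula for that piece. So $\Y$ is coherent.

\subsection{Induction step and conclusion}

\begin{lemma}\label{lem:step}
Let coherent data $\X$ be given, or coherent data $\Y$ with respect to fixed $\X^f$ and $\X^g$. For any $n$, they can be modified, without change in arities less than $n$, into coherent data which are transverse in arity $n$.
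\end{lemma}

\begin{proof}
Choose vector fields $A_1,\dots,A_N$ which span every tangent space of $M$. For $w\in\R^N$, let $\theta_w$ be the time-one flow of $A_w=\sum_k w_kA_k$. By compactness there is $\eta>0$ such that $w\mapsto\theta_w(p)$ is a submersion on $\{|w|<\eta\}$ for every $p$. Our parameter is $v=(v_1,\dots,v_n)$, with $v_i\in\R^N$ and $|v_i|<\eta$.

\smallskip
\emph{Weights.} Choose a continuous function $u:[0,+\infty]\to[0,1]$ which vanishes on $[0,3]$, is smooth and less than $1$ on $[0,+\infty[$, and has $u(+\infty)=1$. External edges have length $+\infty$.

Let $t$ be a type of any arity, and let $S$ be a nonempty connected set of its vertices. The edges with exactly one endpoint in $S$ are the \emph{outgoing} edge and the \emph{incoming} edges of $S$. Call $S$ \emph{eligible} if it has exactly $n$ incoming edges. When modifying $\Y$, require also that these have color $f$ and that the outgoing edge of $S$ has color $g$. For $T\in\Tb(t)$ put
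\[ \pi_S(T)=\prod_{e\text{ inside }S}\bigl(1-u(l_e)\bigr)\prod_{e\text{ incoming or outgoing for }S}u(l_e)\ ,\qquad w_e(T)=\sum_{(S,i)}\pi_S(T)\,v_i\ . \]
The sum runs over the pairs $(S,i)$ such that $S$ is eligible and $e$ is its $i$-th incoming edge.

The function $w_e$ is continuous on $\Tb(t)$, is smooth where the lengths are finite, and vanishes if $l_e\leq3$. If an edge has length $0$, the sets $S$ containing exactly one of its endpoints have weight $0$. The remaining sets correspond to those of the contracted tree, with the same weights and the same eligibility. If an edge has length $+\infty$, the sets containing both its endpoints have weight $0$, and for the others it counts as an external edge.

Hence, for any $T\in\Tb(t)$, the vector $w_e(T)$ is given by the same formula applied to the piece containing the lower endpoint of $e$. When modifying $\Y$, it is zero if that piece has a single color.

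\smallskip
\emph{The modification.} Let $e$ be an internal or incoming edge with $l_e>2$. For $r\in[0,1]$, let $h_r$ be the diffeomorphism of $M$ obtained by integrating the given perturbed equation upwards along $e$, from its lower endpoint to distance $r$. Choose a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. On this segment, subtract from the perturbation the field
\[ \chi'(r)\,(h_r)_*A_{w_e(T)}\ . \]
This replaces $h_r$ by $h_r\circ\theta_{\chi(r)w_e(T)}$. By the properties of $w_e$, and the smooth and continuous dependence of flows on parameters, the new data are coherent. When modifying $\Y$, their limits on one-colored pieces are still $\X^f$ and $\X^g$. Trees of arity less than $n$ have no eligible set, so they are unaffected.

\smallskip
\emph{Arity $n$.} Let $t$ have arity $n$ and let $S$ be eligible. Each incoming edge of $S$ lies under exactly one incoming edge of $t$, and these exhaust the incoming edges of $t$. A vertex outside $S$ would thus be bivalent, and would lie above an incoming edge of $S$ or below its outgoing edge. Bivalent vertices belong to the gauge, and the colors of these edges rule out both positions. So $S$ is the set of all vertices.

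For $T\in\T(t)$ we have $0<\pi_S(T)\leq1$, and only the incoming edges of $T$ are modified. The $i$-th coordinate of the new map $\kappa_T(q)$ is
\[ h^{(i)}_1\bigl(\theta_{\pi_S(T)v_i}(z_i)\bigr)\ , \]
where $z_i$ is the value at the lower endpoint of the $i$-th incoming edge. Neither $z_i$ nor the diffeomorphism $h^{(i)}_1$ depends on $v$. Hence $v\mapsto\kappa_T(q)$ is a submersion to $M^n$ for every $(T,q)$.

By the parametric transversality theorem~\cite[Chapter 3]{Hir}, which is a direct consequence of Sard's theorem, the map $\kappa$ on $\T(t)\times W^S(y)$ is transverse to $W^U(\xx)$ for almost every $v$. There are finitely many triples $(t,y,\xx)$ in arity $n$, so one $v$ works for all of them.
\end{proof}

Apply the lemma for $n=2,3,\dots$ to the zero data $\X$, and for $n=1,2,\dots$ to the data $\Y$ of the previous subsection. Arity $n$ no longer changes after step $n$, and coherence in arity $n$ only involves arities at most $n$. The resulting data are admissible, which proves Theorem~\ref{th:exist}. \qed

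\section{Signs and orientations}\label{s:signs}

The proofs are complete without this section, which only compares our conventions with those of~\cite[Part 2, section 4]{Maz}.

\subsection{The counts are the same}\label{ss:compare}

In~\cite{Maz} the moduli space is the preimage of the diagonal under a map
\[ (\phi_0,\dots,\phi_n):\T(t)\times W^S(y)\times W^U(\xx)\longrightarrow M^{n+1}\ . \]
For fixed $T$, the map $\phi_i$ is the diffeomorphism which transports a point from the $i$-th external edge to the root, so the $i$-th coordinate of $\kappa_T$ is $\kappa_i=\phi_i^{-1}\phi_0$. Project along the diagonal by $(p_0,\dots,p_n)\mapsto(p_i-p_0)_i$. At a solution, the linearization becomes
\begin{equation}\label{eq:lin}
(\tau,\xi_1,\dots,\xi_n)\longmapsto\bigl(d\phi_i(\xi_i-d\kappa_i(\tau))\bigr)_i\ ,
\end{equation}
where $\tau$ is tangent to $\T(t)\times W^S(y)$ and $\xi_i$ to $W^U(x_i)$. The two transversality conditions are therefore equivalent.

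Now assume that $M$ is oriented, and orient $U_i=TW^U(x_i)$ so that $U_i\oplus N_i$ is positive, where $N_i=TW^S(x_i)$. Put $k_i=|x_i|$ and $K=|\xx|=|y|+j$. The $d\phi_i$ preserve the orientation. The sign given to a rigid tree in~\cite{Maz} differs from $\varepsilon(T,q)$ by four contributions, of the following parities.
\begin{enumerate}[label=(\roman*)]
\item The coorientation of the diagonal contributes $dn$.
\item The minus sign in~\eqref{eq:lin} contributes $K$.
\item Reordering $(N_1,\dots,N_n,U_1,\dots,U_n)$ into $(U_1,N_1,\dots,U_n,N_n)$ contributes
\[ \sum_{i'\leq i}k_i(d-k_{i'})\equiv d\sum_i ik_i+\sum_{i'<i}k_ik_{i'}+K\ . \]
\item The correction prescribed in~\cite[Part 2, 4.4.1 and 4.5.3]{Maz} contributes
\[ dn(1+|y|+j)+j|y|+d\sum_ik_i(n-i)\equiv dn+j|y|+d\sum_iik_i\ . \]
\end{enumerate}
The total is $j|y|+\sum_{i'<i}k_ik_{i'}$, which is the exponent in~\eqref{eq:count}.

Likewise, a gradient line from $x$ to $y$ counts positively in~\cite[Part 2, 4.2.2 and 4.4.1]{Maz} when $TW^S(x)\oplus\R\nabla f$ orients $W^S(y)$. Moving $\nabla f$ to the front gives the factor $(-1)^{|x|}$ of subsection~\ref{ss:conv}. So our $\dM$, $m_t$ and $\mu_t$ are exactly Mazuir's.

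\subsection{On the twist in even dimension}\label{ss:twist}

In the detailed statements of~\cite[Part 2, section 4]{Maz}, the inputs of each operation carry the differential $\dM^{Tw}(x)=(-1)^{(d+1)|x|}\dM(x)$. For odd $d$ this is $\dM$, and those statements are Theorems~\ref{th:alg} and~\ref{th:morph}.

For even $d$ the twisted equations cannot hold in general. Take $g=f$, with the same metric, and $\Y=0$ in arity $1$. This is transverse by the Morse--Smale condition, so it extends to admissible data by applying Lemma~\ref{lem:step} from $n=2$ on. The operation of arity $1$ is the identity, and its twisted equation reads $\dM=\dM^{Tw}$. This fails on $S^2$ for a function with two minima, one saddle and one maximum.

The discrepancy can be located. Let $|z|=|x|+1$, and consider a gradient line along which $TW^S(z)=TW^S(x)\oplus\R(-\nabla f)$ as oriented spaces. The conventions above give
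\[ TW^U(x)=(-1)^{d+1}\,\R(-\nabla f)\oplus TW^U(z)\ . \]
The formula for the boundary of $W^U(x)$ in~\cite[Part 2, 4.2.3]{Maz} has $(-1)^{(d-|z|)(|x|+1)}$ in place of $(-1)^{d+1}$. The ratio of the two signs is $(-1)^{(d+1)|x|}$, which is the twist.

\part{Further developments}

\section{The morphism $\mu$ is a quasi-isomorphism}

\begin{proposition}\label{prop:qiso}
The component of arity $1$ of the morphism of Theorem~\ref{th:morph} is a quasi-isomorphism $C^*(f)\to C^*(g)$.
\end{proposition}

\begin{proof}
The space $\CTb_1$ is a point, and the component in question is the transpose of $\sigma^R_*:C(V^g)\to C(V^f)$. As a self-map of $M$, the map $\sigma^R$ is a composite of flows, so it is homotopic to the identity. By fact (b) of section~\ref{s:filtered}, $\sigma^R_*$ is a quasi-isomorphism. Both complexes are bounded and free, so it is a chain homotopy equivalence, and so is its transpose.
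\end{proof}

\section{The induced $A_\infty$-structures}

The spaces $\Tb_n$ and $\CTb_n$ have coarser cell structures, in which all unbroken trees form a single open cell. These are the associahedra and the multiplihedra~\cite{BV,MW}, whose cellular chains govern $A_\infty$-algebras and $A_\infty$-morphisms. As observed in~\cite{Maz}, following~\cite{MS}, the identity from the coarse to the fine structure is cellular and commutes with grafting.

Summing $m_t$ over the top-dimensional cells of $\Tb_n$, oriented compatibly, therefore makes $C^*(f)$ an $A_\infty$-algebra. Summing $\mu_t$ in the same way gives an $A_\infty$-quasi-isomorphism $C^*(f)\to C^*(g)$. Both hold over $\Z$, for every closed manifold $M$.

\end{document}
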